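\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{mthm}[thm]{Main Theorem}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ulim}{\lim\nolimits_\omega}

\begin{document}

\title[A short proof of the compactification theorem]
{A short proof of the Nakajima--Shioya\\ compactification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

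\begin{abstract}
Nakajima and Shioya compactified the Gromov--Hausdorff space by means of
a pseudometric whose limits agree with ultralimits. We give a short proof
of their theorem and of its pointed version, based on an exact formula
for the pseudometric in terms of maps from finite metric spaces.
The formula also lowers the Lipschitz constant of the embedding from $3$
to the optimal value $1/2$.
\end{abstract}


\maketitle

\section{Introduction}

A sequence of compact metric spaces may have no Gromov--Hausdorff (GH)
convergent subsequence, but it always has an ultralimit.
Nakajima and Shioya \cite{NS} reconciled the two notions of limit.
They embedded the GH space densely into a compact metric space in which
the limit of any convergent sequence is represented by its ultralimits.
Their proof goes through a theory of pyramids.
The purpose of this paper is to prove the same theorem, for the same
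metric, by a direct argument.

We begin with the definitions of \cite{NS}.
All spaces are nonempty, and in an \emph{extended} metric space
the distance $+\infty$ is allowed. We write $\cM$ for the isometry
classes of extended metric spaces, and $(\cH,\dGH)$ for the GH space,
which consists of the classes of compact metric spaces.

\begin{defn}[Relation $\precsim$] \label{defn:prec}
Let $X, Y \in \cM$. We write $X \precsim Y$ if every finite subset
$F \subset X$ admits maps $h_k : F \to Y$, $k=1,2,\dots$, with
\[
d_X(x,x') \le \liminf_{k\to\infty} d_Y(h_k(x),h_k(x'))
\qquad (x,x' \in F).
\]
If also $Y \precsim X$, the two spaces are called \emph{equivalent},
in symbols $X \sim Y$.
\end{defn}

\begin{defn}[Pseudometric $\rho$] \label{defn:rho}
Let $\cH(N,N) \subset \cH$ consist of the spaces with at most $N$ points
and diameter at most $N$. For $X,Y \in \cM$ put
\begin{gather*}
\cP_{X,N} := \{\, B \in \cH(N,N) \mid B \precsim X \,\},\\
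\rho_N(X,Y) := \dH(\cP_{X,N},\cP_{Y,N}), \qquad
\rho(X,Y) := \sum_{N=1}^\infty 2^{-N}\rho_N(X,Y),
\end{gather*}
where $\dH$ is the Hausdorff distance between subsets of $(\cH,\dGH)$.
\end{defn}

The following is \cite[Main Theorem 1.2]{NS}, except that the constant
in (2) is $3$ there.

\begin{mthm} \label{mthm:main}
\begin{enumerate}
\item $\rho$ induces a metric on $\cM/\!\sim$, and this metric space
is compact.
\item The natural map $\cH \to \cM/\!\sim$ is a topological embedding
and is $(1/2)$-Lipschitz.
\item The image of this map is dense.
\item If $\rho(X_n,Y) \to 0$ for $X_n, Y \in \cM$, then every ultralimit
of $\{X_n\}$ is equivalent to $Y$.
\end{enumerate}
\end{mthm}

There is a companion theorem for the family $\cG_0$ of isometry classes
of pointed geodesic metric spaces. Two such spaces are
\emph{strongly equivalent}, written $X \simeq Y$, if for every $r>0$
their closed $r$-balls about the base points are equivalent as pointed
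spaces. Let $\cP\cG_0 \subset \cG_0$ consist of the proper spaces,
with the pointed GH topology. The pseudometric $\rho_0$ of \cite{NS},
recalled in Section \ref{sec:pointed}, is a weighted integral of
the $\rho$-distances between rescaled balls.
We also prove \cite[Main Theorem 1.4]{NS}, which reads as follows.

\begin{mthm} \label{mthm:pointed}
\begin{enumerate}
\item $\rho_0$ induces a metric on $\cG_0/\!\simeq$, and this metric
space is compact.
\item The natural map $\cP\cG_0 \to \cG_0/\!\simeq$ is a topological
embedding.
\item If $\rho_0(X_n,Y) \to 0$ for $X_n, Y \in \cG_0$, then every pointed
ultralimit of $\{X_n\}$ is strongly equivalent to $Y$.
\end{enumerate}
\end{mthm}

The proof in \cite{NS} is modeled on Gromov's compactification of the
space of metric measure spaces \cite{Gmv,Sy}. It axiomatizes the sets
$\{B \in \cH \mid B \precsim X\}$ as \emph{pyramids}, shows that the
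axioms survive weak Hausdorff limits, compares such limits with
$\rho$-limits, approximates an abstract pyramid by compact spaces,
and finally realizes it by an ultralimit.
We need no abstract pyramids and no weak Hausdorff convergence.
(Accordingly, we do not reprove the axiomatic description of these sets,
which is not part of either theorem.)
Instead, for a finite metric space $A$, we measure by a number
$\delta(A,X)$ how much a map $A \to X$ must shorten distances,
and we show that $\rho_N(X,Y)$ is half the uniform distance between
$\delta(\cdot,X)$ and $\delta(\cdot,Y)$ on $\cH(N,N)$.
These numbers commute with ultralimits, which gives (1) and (4) of
Main Theorem \ref{mthm:main} at once. Each of them is nearly attained
on a finite subset of $X$, which gives (3). For (2), it suffices to test
against one extremal finite subset of the limit space at each scale.

Several ingredients have appeared before.
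In the language of \cite{NS}, $\delta(A,X)$ is the infimum of those
$\varepsilon$ for which $X$ is $\varepsilon$-wider than $A$.
The construction in Lemma \ref{lem:dist}, a Kuratowski embedding
corrected by McShane's formula \cite{Mc}, comes from
\cite[Lemma 3.5]{NS} and \cite[Lemma 5.4]{Sy}, and Kazukawa and
T.~Yokota \cite[Section 3]{KY} used the fact that its error has only one
sign. The closest work is that of S.~Yokota \cite[Section 3]{Y}.
By the same construction he proves the analogue of Lemma \ref{lem:dist}
for the box distance between metric measure spaces, and he describes the
topology of Gromov's pyramids by finite test spaces; compactness and
density are there taken from \cite{Sy}.
The first identity of Theorem \ref{thm:ultra} is an instance of
{\L}o\'s's theorem for metric structures \cite{BBHU}.
The extremal subset in Lemma \ref{lem:inverse} is a classical device for
proving rigidity of compact metric spaces (cf.~\cite[Section 1.6]{BBI}),
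and the passage from $\rho$ to $\rho_0$ follows \cite[Section 5]{NS} in
outline. Our contribution is the formula for $\rho$ and the resulting
route to the two theorems. All these ingredients are proved below,
and no result of \cite{NS} is used.

\section{Preliminaries} \label{sec:prelim}

A \emph{correspondence} between metric spaces $X$ and $Y$ is a set
$R \subset X \times Y$ that projects onto both factors.
Its distortion $\dis R$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over
$(x,y),(x',y') \in R$, and the distortion of a map is that of its graph.
For bounded metric spaces, compact or not, we have
\begin{equation} \label{eq:GH}
\dGH(X,Y) = \frac12 \inf_R \dis R,
\end{equation}
and $\dGH$ is a metric on $\cH$ \cite[Theorems 7.3.25 and 7.3.30]{BBI}.
If $f : A \to X$ is a map and each point of $X$ is within distance $t$
of some point of $f(A)$, then the correspondence
$\{(a,x) \mid d_X(f(a),x) \le t\}$ shows that
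\begin{equation} \label{eq:approx}
\dGH(A,X) \le \frac12 \dis f + t.
\end{equation}
By \eqref{eq:GH}, $\cH(N,N)$ is a continuous image of the compact set of
pseudometrics on $\{1,\dots,N\}$ bounded by $N$. Hence it is compact.

For nonempty subsets $S,T$ of a bounded metric space $Z$,
\begin{equation} \label{eq:Haus}
\dH(S,T) = \sup_{z \in Z} |d_Z(z,S) - d_Z(z,T)|.
\end{equation}
Here ``$\ge$'' is the triangle inequality, and ``$\le$'' follows by
taking $z \in S \cup T$.

For $F \in \cM$ and $0<D<+\infty$, the metric space $F \wedge D$ is the
set $F$ with the metric $\min\{d_F,D\}$.

Throughout, $\omega$ is a non-principal ultrafilter on the positive
integers.

\begin{defn}[Ultralimit, cf.~{\cite[Section 3]{KL}}]
The \emph{ultralimit} $X_\omega$ of a sequence $X_n \in \cM$ is the
product $\prod_n X_n$ with the distance
\[
d_\omega((x_n),(x_n')) := \ulim d_{X_n}(x_n,x_n') \in [\,0,+\infty\,],
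\]
where sequences at distance zero are identified.
\end{defn}

Maps $f_n : A \to X_n$ define a map $f_\omega : A \to X_\omega$ by
$f_\omega(a) := [(f_n(a))]$. Choosing representatives, we see that
every map $A \to X_\omega$ is of this form.

\section{Formula for the metric $\rho$} \label{sec:rho}

This section computes $\rho$ and deduces Main Theorem \ref{mthm:main}.

\begin{defn}[Defect]
Let $A$ be a bounded metric space and $X \in \cM$.
The \emph{defect} of an arbitrary map $f : A \to X$ is
\[
e(f) := \sup_{a,b \in A} \bigl( d_A(a,b) - d_X(f(a),f(b)) \bigr)
\in [\,0,\diam A\,],
\]
where $t - \infty = -\infty$ for real $t$.
We put $\delta(A,X) := \inf_{f : A \to X} e(f)$.
\end{defn}

\begin{lem} \label{lem:basic}
Let $A,B$ be bounded metric spaces and let $X,Y \in \cM$.
\begin{enumerate}
\item $\delta(A,X) \le \delta(A,B) + \delta(B,X)$ and
$\delta(A,B) \le 2\dGH(A,B)$.
\item If $A$ is finite, then $A \precsim X$ if and only if
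$\delta(A,X) = 0$.
\item $X \precsim Y$ if and only if $\delta(C,Y) \le \delta(C,X)$ for
every finite metric space $C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $e(g \circ f) \le e(f) + e(g)$, and that a
correspondence $R$ contains the graph of a map $f$, for which
$e(f) \le \dis R$.
Assertion (2) restates Definition \ref{defn:prec}.

We prove (3). Suppose that $X \precsim Y$ and let $f : C \to X$.
The maps $h_k$ of Definition \ref{defn:prec} for $F = f(C)$ satisfy
$\limsup_k e(h_k \circ f) \le e(f)$, so that
$\delta(C,Y) \le \delta(C,X)$.
Conversely, assume this inequality and let $F \subset X$ be finite.
Then $\delta(F \wedge k,Y) \le \delta(F \wedge k,X) = 0$, so there are
maps $h_k : F \to Y$ with
$d_Y(h_k(x),h_k(x')) \ge \min\{d_X(x,x'),k\} - 1/k$ for $x,x' \in F$.
Thus $X \precsim Y$.
\end{proof}

The next lemma is the link between $\delta$ and $\rho$.

\begin{lem} \label{lem:dist}
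For $X \in \cM$ and $A \in \cH(N,N)$, we have
\[
\dGH(A,\cP_{X,N}) = \frac12\,\delta(A,X).
\]
\end{lem}

\begin{proof}
If $B \in \cP_{X,N}$, then $\delta(B,X) = 0$, and hence
$\delta(A,X) \le 2\dGH(A,B)$ by Lemma \ref{lem:basic}.
This gives ``$\ge$''.

For ``$\le$'', take any $f : A \to X$ and put
\[
g_c(a) := \min_{b \in A} \bigl( d_A(c,b) + d_X(f(b),f(a)) \bigr)
\qquad (a,c \in A).
\]
The choice $b=a$ gives $g_c(a) \le d_A(c,a)$, while
$d_X(f(b),f(a)) \ge d_A(b,a) - e(f)$ gives
$g_c(a) \ge d_A(c,a) - e(f)$. Thus
\begin{equation} \label{eq:error}
0 \le d_A(c,a) - g_c(a) \le e(f).
\end{equation}
Consider $g := (g_c)_{c \in A} : A \to [\,0,N\,]^A$, and give
$B := g(A)$ the $l^\infty$-metric. Then $B \in \cH(N,N)$.
The triangle inequality in $X$ yields
$\|g(a)-g(a')\|_\infty \le d_X(f(a),f(a'))$. So $e(f \circ s) = 0$
for a right inverse $s : B \to A$ of $g$, and $B \in \cP_{X,N}$.

By \eqref{eq:error}, the numbers $g_c(a)-g_c(a')$ and
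$d_A(c,a)-d_A(c,a')$ differ by at most $e(f)$. The maxima over $c$ of
their absolute values are $\|g(a)-g(a')\|_\infty$ and $d_A(a,a')$,
respectively. Hence $\dis g \le e(f)$ and $\dGH(A,B) \le e(f)/2$.
It remains to take the infimum over $f$.
\end{proof}

Each $\cP_{X,N}$ contains the one-point space, so
Lemma \ref{lem:dist} and \eqref{eq:Haus} give the following formula.

\begin{thm} \label{thm:formula}
For all $X,Y \in \cM$ and $N \ge 1$,
\[
\rho_N(X,Y) = \frac12 \sup_{A \in \cH(N,N)} |\delta(A,X) - \delta(A,Y)|.
\]
\end{thm}

\begin{cor} \label{cor:rho}
\begin{enumerate}
\item $\rho$ is a pseudometric bounded by $1$, and $\rho(X,Y) = 0$ if and
only if $X \sim Y$.
\item For bounded metric spaces $X$ and $Y$, we have
\[
\rho_N(X,Y) \le \dGH(X,Y), \qquad \rho(X,Y) \le \frac12 \dGH(X,Y).
\]
\item For each $\eta > 0$ there are finite metric spaces $A_1,\dots,A_m$
such that
\[
\rho(X,Y) \le \eta + \max_{j} |\delta(A_j,X) - \delta(A_j,Y)|
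\qquad (X,Y \in \cM).
\]
\end{enumerate}
\end{cor}

\begin{proof}
The formula gives $\rho_N \le N/2$. Since every finite metric space lies
in some $\cH(N,N)$, (1) follows from Lemma \ref{lem:basic}(3).

By Lemma \ref{lem:basic}(1), $\delta$ is $2$-Lipschitz in each variable
with respect to $\dGH$. This gives the first inequality of (2),
and the second follows because $\rho_1 = 0$.

For (3), take $M$ with $\sum_{N>M} N2^{-N} \le \eta$ and a finite
$(\eta/4)$-net $A_1,\dots,A_m$ of $\cH(M,M)$. Let $\Delta$ be the
maximum in the statement. Then $\rho_N(X,Y) \le (\Delta+\eta)/2$ for
$N \le M$, and the terms with $N > M$ contribute at most $\eta/2$
to $\rho(X,Y)$.
\end{proof}

\begin{thm} \label{thm:ultra}
Let $X_n \in \cM$, $n=1,2,\dots$. For every finite metric space $A$,
\[
\delta(A,X_\omega) = \ulim \delta(A,X_n).
\]
Consequently $\ulim \rho(X_n,X_\omega) = 0$.
\end{thm}

\begin{proof}
As $\ulim$ commutes with finite maxima, any maps $f_n : A \to X_n$
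satisfy
\[
e(f_\omega) = \ulim e(f_n) \ge \ulim \delta(A,X_n).
\]
Equality holds if we choose $e(f_n) \le \delta(A,X_n) + 1/n$.
Every map $A \to X_\omega$ is some $f_\omega$, so the first identity
follows. Corollary \ref{cor:rho}(3) now gives
$\ulim \rho(X_n,X_\omega) \le \eta$ for every $\eta > 0$.
\end{proof}

\begin{lem} \label{lem:dense}
For any $X \in \cM$ and $\eta > 0$, some finite metric space $F$
satisfies $\rho(X,F) \le 2\eta$.
\end{lem}

\begin{proof}
Take $A_1,\dots,A_m$ from Corollary \ref{cor:rho}(3), maps
$f_j : A_j \to X$ with $e(f_j) \le \delta(A_j,X) + \eta$, and a number
$D > \max_j \diam A_j$. Put $F := \bigl(\bigcup_j f_j(A_j)\bigr) \wedge D$.
The inclusion $F \to X$ has defect zero, and the defect of $f_j$ is
unchanged when we regard it as a map to $F$. Therefore
$\delta(A_j,X) \le \delta(A_j,F) \le \delta(A_j,X) + \eta$ for all $j$,
and the lemma follows.
\end{proof}

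\begin{lem} \label{lem:inverse}
If $X_n, Y \in \cH$ and $\rho(X_n,Y) \to 0$, then $\dGH(X_n,Y) \to 0$.
\end{lem}

\begin{proof}
Fix $\omega$ and $\varepsilon > 0$. Consider the subsets of $Y$ whose
distinct points are at distance at least $\varepsilon$.
By compactness they have a largest cardinality, and among those of that
cardinality there is one, say $A$, that maximizes
$\sum_{a,b \in A} d_Y(a,b)$.
If $u : A \to Y$ has defect zero, then $u(A)$ is another such subset of
the same cardinality. The two maximality properties therefore imply that
\begin{equation} \label{eq:extremal}
\dis u = 0 \qquad\text{and}\qquad
d_Y(y,u(A)) < \varepsilon \quad (y \in Y).
\end{equation}
Taking for $u$ the inclusion, we get $\dGH(A,Y) \le \varepsilon$.

By Theorem \ref{thm:formula}, $\delta(A,X_n) \to \delta(A,Y) = 0$.
Choose $f_n : A \to X_n$ with $e(f_n) \to 0$, so that $e(f_\omega) = 0$.
Let $p_n \in X_n$ be a point farthest from $f_n(A)$, and put
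$p := [(p_n)] \in X_\omega$ and $F := f_\omega(A) \cup \{p\}$.
Theorem \ref{thm:ultra} gives $\rho(X_\omega,Y) = 0$, and hence
$X_\omega \precsim Y$. Since $Y$ is compact, a subsequence of the maps
$h_k : F \to Y$ of Definition \ref{defn:prec} converges to a map $h$
that decreases no distance. We apply \eqref{eq:extremal} to
$u := h \circ f_\omega$ and obtain, for $a,b \in A$,
\begin{gather*}
d_A(a,b) \le d_\omega(f_\omega(a),f_\omega(b))
\le d_Y(u(a),u(b)) = d_A(a,b),\\
d_\omega(p,f_\omega(A)) \le d_Y(h(p),u(A)) < \varepsilon.
\end{gather*}
As $A$ is finite, these say that $\ulim \dis f_n = 0$ and
$\ulim d_{X_n}(p_n,f_n(A)) < \varepsilon$.
By \eqref{eq:approx} we have $\ulim \dGH(A,X_n) \le \varepsilon$,
and so $\ulim \dGH(X_n,Y) \le 2\varepsilon$.
Since $\varepsilon$ and $\omega$ are arbitrary, $\dGH(X_n,Y) \to 0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:main}]
By Corollary \ref{cor:rho}(1), $\rho$ induces a metric on $\cM/\!\sim$.
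Let $\{X_n\}$ be any sequence in $\cM$. Theorem \ref{thm:ultra} shows
that for each $\eta>0$ the set $\{n \mid \rho(X_n,X_\omega) < \eta\}$
belongs to $\omega$, and is therefore infinite. Thus a subsequence
$\rho$-converges to $X_\omega$. This proves (1).
It also proves (4), because limits in a metric space are unique.

The map in (2) is $(1/2)$-Lipschitz by Corollary \ref{cor:rho}(2).
It is injective by Lemma \ref{lem:inverse} applied to constant
sequences, and its inverse is continuous by the same lemma.
Finally, (3) follows from Lemma \ref{lem:dense}.
\end{proof}

\begin{rem}
Although $\cM$ is a proper class, Lemma \ref{lem:basic}(3) identifies
$\cM/\!\sim$ with a set, namely the set of the functions
$\delta(\cdot,X)$ on $\bigcup_N \cH(N,N)$.
\end{rem}

\section{Example}

The following computation shows that the Lipschitz constant $1/2$ is
optimal.

\begin{ex}
Fix $0 < D \le 2$, and let $\Sigma_n$ be the space of $n$ points with all
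nonzero distances equal to $D$. We claim that
\[
\rho(\Sigma_n,\Sigma_m) = 2^{-n-1}D \qquad (1 \le n < m \le \infty).
\]
For $N \le n$, the image of a map from $A \in \cH(N,N)$ has at most $n$
points, so $\delta(A,\Sigma_n) = \delta(A,\Sigma_m)$ and
$\rho_N(\Sigma_n,\Sigma_m) = 0$.
For $N > n$, the space $A = \Sigma_{n+1}$ lies in $\cH(N,N)$ and has
$\delta(A,\Sigma_n) = D$ and $\delta(A,\Sigma_m) = 0$. Hence
\[
D/2 \le \rho_N(\Sigma_n,\Sigma_m) \le \dGH(\Sigma_n,\Sigma_m) \le D/2,
\]
and the claim follows. In particular
$\rho(\Sigma_1,\Sigma_2) = \frac12 \dGH(\Sigma_1,\Sigma_2)$.
\end{ex}

\section{The pointed case and the metric $\rho_0$} \label{sec:pointed}

From now on, every space carries a base point $o$.
Subspaces are required to contain $o$, maps to preserve it, and
correspondences to contain $(o,o)$. With these conventions,
Definitions \ref{defn:prec} and \ref{defn:rho} become the pointed
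definitions of \cite[Section 5]{NS}.

Here the GH distance between pointed compact spaces is the infimum of
$\max\{\dH(X,Y),d_Z(o_X,o_Y)\}$ over isometric embeddings of $X$ and $Y$
into a compact space $Z$. It is a metric on pointed isometry classes
(see \cite{J}), and it is again given by \eqref{eq:GH}.
Indeed, if the maximum is at most $t$, then the pairs at distance at
most $t$ form a correspondence of distortion at most $2t$.
Conversely, if $\dis R \le 2t$ with $t>0$, then
\[
d(x,y) := \inf_{(x',y') \in R} \bigl( d_X(x,x') + t + d_Y(y',y) \bigr)
\]
defines a metric on $X \sqcup Y$ in which $R$-related points are at
distance $t$. For bounded pointed spaces we take \eqref{eq:GH} as the
definition. The ultralimit $X_\omega$ is based at the class of the
sequence of base points.

\begin{thm} \label{thm:based}
The results of Section \ref{sec:rho} and Main Theorem \ref{mthm:main}
hold for pointed spaces.
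\end{thm}

\begin{proof}
The same proofs apply, once we check that their constructions respect
base points. The correspondence used for \eqref{eq:approx} contains
$(o,o)$, and each correspondence contains the graph of a pointed map.
In Lemma \ref{lem:dist}, base $B$ at $g(o)$ and take $s(g(o)) = o$.
In Theorem \ref{thm:ultra}, represent the base point of $X_\omega$ by
the sequence of base points. In Lemma \ref{lem:dense}, each $f_j(A_j)$
contains $o$. In Lemma \ref{lem:inverse}, maximize only over subsets
containing $o$. The map $h$ is a limit of pointed maps, so $u$ is
pointed and $u(A)$ is again an admissible subset.
\end{proof}

For $X \in \cG_0$ and $r>0$, let $X(r)$ be the closed ball $B(o,r)$
with the restricted metric multiplied by $1/r$.

\begin{defn}[Pseudometric $\rho_0$, \cite{NS}]
For $X,Y \in \cG_0$,
\[
\rho_0(X,Y) := \int_0^\infty \rho(X(r),Y(r))\, r e^{-r^2}\,dr.
\]
\end{defn}

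\begin{lem} \label{lem:radius}
The integral exists and defines a pseudometric. For $X_n, Y \in \cG_0$,
we have $\rho_0(X_n,Y) \to 0$ if and only if $\rho(X_n(r),Y(r)) \to 0$
for every $r>0$. The same equivalence holds for limits along $\omega$.
\end{lem}

\begin{proof}
Let $X \in \cG_0$ and $0 < s \le r$. The inclusion $X(s) \to X(r)$ has
distortion at most $2s(1/s-1/r) = 2(1-s/r)$. Moving along geodesics
toward $o$, we see that each point of $X(r)$ is within $1-s/r$ of a point
of its image. By \eqref{eq:approx} and Corollary \ref{cor:rho}(2),
\[
\rho(X(s),X(r)) \le 1 - s/r \le \log(r/s).
\]
Hence the integrand $\rho(X(r),Y(r))$, which takes values in
$[\,0,1\,]$, is $2$-Lipschitz in $\log r$. The first assertion follows.

Put $\varphi_n(r) := \rho(X_n(r),Y(r))$. The following argument applies
to both kinds of limit. If $\varphi_n \to 0$ pointwise, then testing on
finite nets shows that the convergence is uniform on compact subintervals
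of $(\,0,+\infty\,)$. As $\varphi_n \le 1$ and the weight is integrable,
$\rho_0(X_n,Y) \to 0$. Conversely, if $\varphi_n(r) \ge \eta > 0$, then
$\varphi_n \ge \eta/2$ on $[\,r,re^{\eta/4}\,]$. This bounds
$\rho_0(X_n,Y)$ below by a positive number depending only on $r$
and $\eta$.
\end{proof}

The \emph{pointed ultralimit} of a sequence in $\cG_0$ is the subspace
of $X_\omega$ formed by the points at finite distance from $o$.
The next lemma is standard (cf.~\cite[Section 3]{KL}).

\begin{lem} \label{lem:geod}
The pointed ultralimit $Z$ of a sequence $X_n \in \cG_0$ is geodesic,
and $Z(r)$ is the ultralimit of $\{X_n(r)\}$ for every $r>0$.
\end{lem}

\begin{proof}
Let $[(x_n)], [(x_n')] \in Z$. If $\gamma_n : [\,0,1\,] \to X_n$ is a
minimal geodesic of constant speed from $x_n$ to $x_n'$, then
$t \mapsto [(\gamma_n(t))]$ is a minimal geodesic in $Z$ between the
two points. The ultralimit of the $r$-balls of the $X_n$ embeds
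isometrically in the $r$-ball of $Z$. To see that the embedding is onto,
let $\ulim d_{X_n}(o,x_n) \le r$, and move $x_n$ along a geodesic toward
$o$ by the distance $\max\{d_{X_n}(o,x_n)-r,0\}$.
The new point lies in the $r$-ball, and the class $[(x_n)]$ is unchanged.
\end{proof}

We recall two standard facts about the pointed GH topology on
$\cP\cG_0$ (see \cite[Section 8.1]{BBI}, \cite{J} and \cite{Kh}).
It is metrizable, and $X_n$ converges to $Y$ in it if and only if, for
every $r>0$, the closed $r$-balls about the base points converge in the
pointed GH distance, that is, $\dGH(X_n(r),Y(r)) \to 0$.

\begin{proof}[Proof of Main Theorem \ref{mthm:pointed}]
Lemma \ref{lem:radius}, applied to a constant sequence, shows that
$\rho_0(X,Y) = 0$ if and only if $X(r) \sim Y(r)$ for all $r>0$.
Rescaling preserves $\sim$, so this means $X \simeq Y$.
Thus $\rho_0$ induces a metric on $\cG_0/\!\simeq$.

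Let $Z$ be the pointed ultralimit of a sequence $X_n \in \cG_0$.
By Lemma \ref{lem:geod} and the pointed form of Theorem \ref{thm:ultra},
we have $Z \in \cG_0$ and $\ulim \rho(X_n(r),Z(r)) = 0$ for every $r>0$.
Lemma \ref{lem:radius} gives $\ulim \rho_0(X_n,Z) = 0$, so a subsequence
$\rho_0$-converges to $Z$. This proves (1) and (3).

If $X_n, Y \in \cP\cG_0$, then all the balls are compact.
By Lemma \ref{lem:radius} and the pointed form of
Main Theorem \ref{mthm:main}(2), $\rho_0(X_n,Y) \to 0$ if and only if
$\dGH(X_n(r),Y(r)) \to 0$ for every $r>0$, which is pointed GH
convergence. Constant sequences show that the map in (2) is injective,
and general sequences that it is a homeomorphism onto its image.
\end{proof}

\end{document}
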